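# A short proof of McDiarmid's theorems on random graphs from structured classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** McDiarmid proved that a trimmable class of graphs with a sufficiently large addable subclass is smooth. He also found the order of the core of a random member and, under further hypotheses, proved smoothness for the members of minimum degree at least 2 and a limit law for the fragment. We give a short proof of these results from textbook facts. All four smoothness statements follow from one double count and the inequality $\mathbb E X^2\ge(\mathbb EX)^2$. We also correct one clause in the original statement.

## 1. Introduction

### Definitions

We follow [8]. Classes of graphs are closed under isomorphism, and contain the null graph unless they are classes of connected graphs. For a class $\mathcal K$, let $\mathcal K_n$ be the set of its members on $[n]$, and put
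$$k_n=|\mathcal K_n|/n!,\qquad K(x)=\sum_n k_nx^n .$$
Other letters are used in the same way. Let $\rho(\mathcal K)$ be the radius of convergence of $K(x)$. For $0<r<\infty$, the class has *growth constant* $1/r$ if $k_n^{1/n}\to1/r$. It is *smooth* if $k_{n-1}/k_n\to\rho(\mathcal K)$. We write $R_n\in_u\mathcal K$ when $R_n$ is uniform on $\mathcal K_n$, and $\mathcal K^{\delta\ge2}$ for the members with all degrees at least 2.

The *core* $\operatorname{Core}(G)$ is the largest subgraph of $G$ with all degrees at least 2. The *fragment* $\operatorname{Frag}(G)$ is the unlabelled graph left after deleting a largest component. Their orders are $\operatorname{core}(G)$ and $\operatorname{frag}(G)$. A class $\mathcal G$ is

- *trimmable* if $G\in\mathcal G\iff\operatorname{Core}(G)\in\mathcal G$;
- *bridge-addable* if it is closed under adding an edge between two components;
- *addable* if it is bridge-addable, and a graph belongs to it exactly when all its components do.

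A connected graph $H$ is *free* for $\mathcal G$ if adding a disjoint copy of $H$ to a graph, with or without one edge joining the two, never changes membership of $\mathcal G$. A graph is free if all its components are.

If $\mathcal L$ is addable and $L(r)<\infty$, the *Boltzmann Poisson* distribution $BP(\mathcal L,r)$ gives each unlabelled $F\in\mathcal L$ probability $r^{v(F)}/(L(r)\operatorname{aut}F)$.

### The theorems

These are Theorems 2 and 3 of McDiarmid [8].

**Theorem 1.** *Let $\mathcal G$ be trimmable with $0<\rho:=\rho(\mathcal G)<\infty$, and let $\mathcal C$ be the class of its connected members. Suppose that $\mathcal G$ has an addable subclass $\mathcal A$ which contains a graph with a cycle and satisfies $\rho(\mathcal A)=\rho$. Then:*

*(a) $\mathcal G$ and $\mathcal C$ are smooth, with growth constant $1/\rho$.*

*(b) We have $\rho<1/e$. Let $\sigma\in(0,1)$ be the unique solution of $\sigma e^{-\sigma}=\rho$. Then $\mathcal G^{\delta\ge2}$, $\mathcal C^{\delta\ge2}$ and the class of cores of members of $\mathcal A$ all have growth constant $1/\sigma$. In particular, $\rho(\mathcal A^{\delta\ge2})=\sigma$ if $\mathcal A$ is closed under taking cores.*

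*(c) For every $\varepsilon>0$, and for $R_n\in_u\mathcal G$ or $R_n\in_u\mathcal C$,*
$$\mathbb P\big(|\operatorname{core}(R_n)-(1-\sigma)n|>\varepsilon n\big)=e^{-\Omega(n)}.\tag{1}$$

*(d) If some cycle is free for $\mathcal G$, then $\mathcal G^{\delta\ge2}$ and $\mathcal C^{\delta\ge2}$ are smooth.*

**Theorem 2.** *Let $\mathcal G$ be bridge-addable and closed under subgraphs, with $0<\rho:=\rho(\mathcal G)<\infty$. Let $\mathcal A$ be the class of graphs free for $\mathcal G$. Suppose that $\mathcal A$ contains a graph with a cycle and that $\rho(\mathcal A)=\rho$. Then all the hypotheses of Theorem 1 hold, including that of (d), and $\rho(\mathcal A^{\delta\ge2})=\sigma$. For $R_n\in_u\mathcal G$ and $R_n'\in_u\mathcal G^{\delta\ge2}$:*

*(i) $\operatorname{Frag}(R_n)$ converges in distribution to $BP(\mathcal A,\rho)$.*

*(ii) With probability tending to 1, $\operatorname{Frag}(\operatorname{Core}(R_n))=\operatorname{Core}(\operatorname{Frag}(R_n))$. Both of these graphs, and $\operatorname{Frag}(R'_n)$, converge in distribution to $BP(\mathcal A^{\delta\ge2},\sigma)$.*

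**A necessary correction.** In [8, Theorem 2(b)], the identity $\rho(\mathcal A^{\delta\ge2})=\sigma$ is asserted with no further condition on $\mathcal A$. In that generality it is false.

Let $\mathcal G$ be the planar graphs, and let $\mathcal A$ consist of those in which every component other than $K_1$ has at least two leaves. This class is addable, since each of two components being joined supplies a leaf of the new component. Adding two leaves to any connected planar graph gives a member of $\mathcal A$, so the hypotheses of Theorem 1 hold. Yet $\mathcal A^{\delta\ge2}$ contains only the null graph.

Part (b) therefore uses the cores of members of $\mathcal A$. Every other assertion of the two theorems is unchanged.

### Previous work

Bender, Canfield and Richmond [1] proved smoothness for graphs on a fixed surface, using a theorem on coefficients of compositions of power series. McDiarmid [5, 6] treated addable minor-closed classes, and obtained core and fragment results. Stufler [12] obtained smoothness along lattices and fragment limits for small block-stable classes.

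The only proof I know of Theorems 1 and 2 is that of [8]. It develops a theory of "weak growth constants" and transfers them through products and compositions. For (d), it constructs an "inner core", proves that this is unique, and applies both the composition theorem of [1] and an extension of the Pendant Appearances Theorem of [10]. The fragment law uses a convergence lemma from [6].

Once growth constants are known, (a) could also be deduced from the exponential concentration theorem for pendant appearances in [7] (see [9, Theorem 13]). That theorem does not directly give (d), since deleting a pendant subgraph may create a leaf.

### What is new

The contribution is the proof, which uses none of the tools just listed.

- One elementary lemma (Lemma 3) gives both (a) and (d). It shows that the expected number of removable pendant copies of a fixed graph rises by at most a constant at each step. Together with a growth constant, this forces the ratios to converge.
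- One comparison with a Poisson distribution gives (c) and leads to (b). It yields true growth constants in (b), where the argument written in [8] gives only weak ones unless a cycle is free.

The strategy of proving that ratios are almost monotone by Cauchy–Schwarz is Kesten's [3]; see also Madras [4] and Madras and Peters [11]. Those arguments need a pattern theorem as input. Ours does not, because a graph of order $n$ has exactly $n$ places at which to attach a pendant graph.

Lemma 4 is a form of the supermultiplicativity argument of [10], and the decomposition into a core and trees is classical. Section 4 shortens the argument of [8] for Theorem 2 and makes it self-contained.

We use the product, substitution and exponential formulas for exponential generating functions [2, Chapter II], and three other standard facts.

1. The series $T(x)=\sum_{n\ge1}n^{n-1}x^n/n!$ of rooted trees has radius $1/e$. On $[0,1/e]$ it is the inverse of the increasing map $y\mapsto ye^{-y}$ on $[0,1]$.
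2. (Fekete) If $u_n\ge0$, $u_{m+n}\ge u_mu_n$, and $u_n>0$ for all large $n$, then $u_n^{1/n}$ converges in $(0,\infty]$.
3. (Chernoff) If $Z_n$ is Poisson with mean $\sigma n$, then $\mathbb P(|Z_n-\sigma n|>\varepsilon n)=e^{-\Omega(n)}$ for fixed $\sigma,\varepsilon>0$.

## 2. Two lemmas

Let $H$ be a rooted connected graph with $h$ vertices and $\alpha$ root-preserving automorphisms. To *attach* $H$ at a vertex $w$ is to add a disjoint copy of $H$ and join its root to $w$. A *pendant copy* of $H$ in $G$ is a vertex set $P$ such that exactly one edge leaves $P$, and $G[P]$, rooted at its end of that edge, is isomorphic to $H$. The other end of the edge is the *anchor*.

Suppose that distinct pendant copies $P$ and $Q$ meet. They are connected and have the same size, so each contains the edge leaving the other. Hence $P\cup Q$ is a whole component, with fewer than $2h$ vertices and so fewer than $2h$ bridges. A pendant copy containing a given vertex is determined by the bridge leaving it. Thus:

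> **(P)** Each vertex lies in at most $2h$ pendant copies. In a component of order at least $2h$, the pendant copies are pairwise disjoint.

Let $\mathcal K$ be closed under attaching $H$. Call a pendant copy $P$ in $G\in\mathcal K$ *removable* if $G-P\in\mathcal K$, and let $X(G)$ be the number of removable copies.

Consider the pairs $(G',P)$ with $G'\in\mathcal K_{n+h}$ and $P$ removable. Such a pair is specified by the set $P$, a rooted copy of $H$ on $P$, a member of $\mathcal K$ on the other $n$ vertices, and an anchor. So there are $\binom{n+h}{h}\frac{h!}{\alpha}|\mathcal K_n|\,n$ pairs. For $R_{n+h}\in_u\mathcal K$, this gives
$$\mathbb E X(R_{n+h})=\frac n\alpha\cdot\frac{k_n}{k_{n+h}}.\tag{2}$$

**Lemma 3.** *Suppose that attaching $H$ to a graph never changes its membership of a class $\mathcal G$. Let $\mathcal C$ be the connected members of $\mathcal G$, and let $\mathcal K$ be one of $\mathcal G$, $\mathcal C$, $\mathcal G^{\delta\ge2}$, $\mathcal C^{\delta\ge2}$. In the last two cases, suppose that all vertices of an attached copy of $H$ have degree at least 2, counting the attaching edge. If $\mathcal K$ has growth constant $1/r$, then $k_n/k_{n+h}\to r^h$.*

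*Proof.* The class $\mathcal K$ is closed under attaching $H$. In the first two cases every pendant copy is removable. In the last two, a copy is removable exactly when its anchor has degree at least 3.

Let $G'$ arise from $G\in\mathcal K$ by attaching $H$ at $w$. By (P), at most $2h(h+1)$ pendant copies in $G'$ contain $w$ or a new vertex. Every other removable copy in $G'$ is a pendant copy in $G$. It is removable there too, unless its anchor is $w$ and $\deg_G(w)=2$, which accounts for at most two copies. Hence
$$X(G')\le X(G)+\beta,\qquad\text{where }\beta=2h(h+1)+2.$$

For large $n$, choose one of the pairs $(G',P)$ counted above uniformly at random. Each graph $G'$ appears with probability proportional to $X(G')$. The graph $G'-P$, relabelled in increasing order, is uniform on $\mathcal K_n$. Therefore
$$\mathbb EX(R_{n+h})\le\frac{\mathbb E[X(R_{n+h})^2]}{\mathbb EX(R_{n+h})}=\mathbb EX(G')\le\mathbb EX(R_n)+\beta .$$
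Put $q_n=k_n/k_{n+h}$. Replacing $n$ by $n+h$ and using (2), we get $(n+h)q_{n+h}\le nq_n+\alpha\beta$. So
$$q_{n+h}\le q_n+\alpha\beta/n.\tag{3}$$

Fix $0<\varepsilon<1/(2h)$ and put $t=\lfloor\varepsilon n\rfloor$, so that $n-th\ge n/2$. Iterating (3) gives
$$q_{n+ih}-2\alpha\beta\varepsilon\le q_n\le q_{n-ih}+2\alpha\beta\varepsilon\qquad(0\le i\le t).$$
A geometric mean lies between its least and greatest terms, and products of these ratios telescope. Using $0\le i<t$ on the left and $1\le i\le t$ on the right, we obtain
$$\Big(\frac{k_n}{k_{n+th}}\Big)^{1/t}-2\alpha\beta\varepsilon\le q_n\le\Big(\frac{k_{n-th}}{k_n}\Big)^{1/t}+2\alpha\beta\varepsilon .$$
Since $k_m=r^{-m}e^{o(m)}$, both $t$-th roots tend to $r^h$ as $n\to\infty$. Now let $\varepsilon\to0$. ∎

Call a nonempty class of connected graphs *joinable* if joining two disjoint members by any one edge gives a member.

**Lemma 4.** *Let $\mathcal J$ be joinable with $\rho(\mathcal J)>0$, and let $p$ be the greatest common divisor of the orders of its members. Then $j_n^{1/n}\to1/\rho(\mathcal J)$ as $n\to\infty$ through multiples of $p$.*

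*Proof.* Split $[m+n]$ into an $m$-set and an $n$-set, put a member of $\mathcal J$ on each, and join them by an edge. The result and one oriented bridge determine all the choices. So
$$\binom{m+n}{m}|\mathcal J_m||\mathcal J_n|\,mn\le2(m+n-1)|\mathcal J_{m+n}|.$$
As $m+n-1\le mn$, the sequence $j_n/2$ is supermultiplicative. Its support is closed under addition, and so contains all large multiples of $p$. Apply Fekete's lemma along these multiples. ∎

## 3. Proof of Theorem 1

### Step 1: smoothness of $\mathcal G$ and $\mathcal C$

Let $\mathcal J$ be the class of connected members of $\mathcal A$. It is joinable, and $\rho(\mathcal J)=\rho$ because $A(x)=e^{J(x)}$. With $p$ as in Lemma 4,
$$j_n=\rho^{-n}e^{o(n)}\qquad(p\mid n).\tag{4}$$
Attaching a leaf shows that $|\mathcal C_{n+1}|\ge|\mathcal C_n|$. So $g_n\ge c_n\ge n^{-p}j_m$, where $m$ is the largest multiple of $p$ not exceeding $n$. Since $\rho(\mathcal G)=\rho$, both $\mathcal G$ and $\mathcal C$ have growth constant $1/\rho$. Lemma 3 with $H=K_1$ proves (a).

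### Step 2: the order of the core

The class $\mathcal G$ contains all forests, so $\rho\le1/e$. Put $\sigma=T(\rho)\in(0,1]$, so that $\rho=\sigma e^{-\sigma}$.

Let $\mathcal D=\mathcal G^{\delta\ge2}$. The series $D(T(x))$ counts the members of $\mathcal G$ with no tree component, so it converges for $0<x<\rho$. Hence
$$\rho(\mathcal D)\ge\sigma,\qquad\text{and so}\qquad\max_{s\le n}d_s\sigma^s\le e^{o(n)}.\tag{5}$$

At most $n^{n-s}$ graphs on $[n]$ have a given core of order $s$. Indeed, let each vertex outside the core name its neighbour on the path towards the core. In a tree component, use the path towards the least vertex, which names itself. These names and the core determine the graph.

For a class $\mathcal B\subseteq\mathcal D$, let $N_{\mathcal B}(n,s)$ count the graphs on $[n]$ whose core has order $s$ and lies in $\mathcal B$. Let $Z_n$ be Poisson with mean $\sigma n$. Then
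$$\frac{\rho^n}{n!}N_{\mathcal B}(n,s)\le\sigma^ne^{-\sigma n}\,b_s\frac{n^{n-s}}{(n-s)!}=b_s\sigma^s\,\mathbb P(Z_n=n-s).\tag{6}$$

Take $\mathcal B=\mathcal D$ and sum over $|s-(1-\sigma)n|>\varepsilon n$. By (5) and Chernoff's bound, at most $n!\,\rho^{-n}e^{-\Omega(n)}$ members of $\mathcal G_n$ have a core of such an order. By Step 1, this proves (1) for $\mathcal G$ and $\mathcal C$. By (4), it also proves (1) for $R_n\in_u\mathcal J$ with $p\mid n$.

### Step 3: $\sigma<1$

Choose $H\in\mathcal J$ containing a cycle, and root it anywhere. Then $\mathcal J$ is closed under attaching $H$. By (4), $j_n/j_{n+h}\ge\rho^h/2$ for infinitely many multiples $n$ of $h$.

Every pendant copy of $H$ contains a core vertex. So for these $n$ and $R_{n+h}\in_u\mathcal J$, (P) and (2) give
$$\mathbb E\operatorname{core}(R_{n+h})\ge\frac{\mathbb EX(R_{n+h})}{2h}\ge\frac{\rho^h}{4h\alpha}\,n .$$
By Step 2, the left side is $(1-\sigma+o(1))n$. Hence $\sigma<1$ and $\rho<1/e$. This proves the first assertion of (b) and completes (c).

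### Step 4: growth constants of the classes of cores

Let $\mathcal B$ be the class of non-null cores of members of $\mathcal J$, so that $\mathcal B\subseteq\mathcal C^{\delta\ge2}\subseteq\mathcal D$. If two members of $\mathcal J$ are joined by an edge between core vertices, the new core consists of the two old cores and that edge. Thus $\mathcal B$ is joinable.

Since $0<\sigma<1$, Step 2 provides some $G\in\mathcal J$ with $0<s:=\operatorname{core}(G)<v(G)$. Take a vertex outside its core but adjacent to it, and join this vertex to a core vertex of a second copy of $G$. The new core has order $2s+1$. As $\gcd(s,2s+1)=1$, Lemma 4 shows that $b_n^{1/n}\to1/\rho(\mathcal B)$ through all integers.

For large multiples $n$ of $p$, at least half the members of $\mathcal J_n$ have a core of order at least $(1-\sigma)n/2$. Summing (6) over these orders gives
$$\tfrac12\,j_n\rho^n\le\max_{(1-\sigma)n/2\le s\le n}b_s\sigma^s .$$
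The left side is $e^{o(n)}$ by (4). If $\rho(\mathcal B)>\sigma$, the right side would be $e^{-\Omega(n)}$. So $\rho(\mathcal B)\le\sigma\le\rho(\mathcal D)$.

It follows that every class between $\mathcal B$ and $\mathcal D$ has growth constant $1/\sigma$. This covers the three classes in (b).

### Step 5: smoothness with minimum degree at least 2

Let $H_0$ be a free cycle, of length $\ell$, rooted anywhere. Form $H_1$ by joining a new vertex to the root of $H_0$ and making the new vertex the root. Attaching $H_1$ amounts to attaching a leaf and then attaching $H_0$ at that leaf. So attaching $H_0$ or $H_1$ never changes membership of $\mathcal G$, and in both cases all new vertices have degree at least 2.

Let $\mathcal K$ be $\mathcal G^{\delta\ge2}$ or $\mathcal C^{\delta\ge2}$. By (b) and two applications of Lemma 3,
$$\frac{k_{n-1}}{k_n}=\frac{k_{n-1}/k_{n+\ell}}{k_n/k_{n+\ell}}\longrightarrow\frac{\sigma^{\ell+1}}{\sigma^\ell}=\sigma .$$
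This proves (d), and Theorem 1. ∎

## 4. Proof of Theorem 2

Since $\mathcal G$ is bridge-addable and closed under subgraphs, a graph $F$ is free exactly when the disjoint union $F\cup G$ lies in $\mathcal G$ for every $G\in\mathcal G$. It follows that $\mathcal A$ is an addable subclass of $\mathcal G$ closed under subgraphs. In particular, $\mathcal A$ is closed under taking cores, and it contains $K_1$ and a cycle. As $K_1$ is free, $\mathcal G$ is trimmable. So all of Theorem 1 applies, and $\rho(\mathcal A^{\delta\ge2})=\sigma$.

### Step 1: a non-free graph has boundedly many disjoint copies

Let $H\notin\mathcal A$ be connected, and root it anywhere. We claim that, for some $t_H$, no member of $\mathcal G$ contains $t_H$ disjoint copies of $H$.

Suppose not. Then every disjoint union of copies of $H$ lies in $\mathcal G$. Take a connected $G\in\mathcal A$ of order at least $2h$, choose any set of its vertices, and attach one copy of $H$ at each. The result lies in $\mathcal G$, because $G$ is free and $\mathcal G$ is bridge-addable.

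The pendant copies of $H$ in the result are disjoint by (P). None lies inside $G$, since $\mathcal A$ is closed under subgraphs. So they are exactly the attached copies, and the result determines the construction. With $\mathcal J$ as in Section 3, this gives
$$\sum_{m\ge2h}j_m\big(x+x^{h+1}/\alpha\big)^m\le\sum_n g_nx^n\qquad(x>0).$$
For $x$ slightly less than $\rho$, the left side diverges and the right side converges. This contradiction proves the claim.

### Step 2: the fragments of $R_n$ and $R_n'$

Let $(\mathcal K,\mathcal L,r)$ be $(\mathcal G,\mathcal A,\rho)$ or $(\mathcal G^{\delta\ge2},\mathcal A^{\delta\ge2},\sigma)$. In this step, let $R_n\in_u\mathcal K$. The class $\mathcal K$ is bridge-addable. Write $n!\,k_n'$ for the number of connected members of $\mathcal K_n$, and put $\pi_n=k_n'/k_n$. Theorem 1 gives $k'_{n-1}/k'_n\to r$.

We first recall the proof of a known bound (see [6]). Every vertex of $G\in\mathcal K_n$ has at least $\operatorname{frag}(G)$ vertices outside its component. So there are at least $n\operatorname{frag}(G)/2$ ways to add a bridge. Each resulting graph has fewer than $n$ bridges. Hence
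$$\mathbb E\operatorname{frag}(R_n)<2.\tag{7}$$

Now fix an unlabelled graph $F$ of order $f$, and let $n>2f$.

If $F\in\mathcal L$, the members of $\mathcal K_n$ with fragment $F$ are exactly the disjoint unions of a copy of $F$ and a connected member of $\mathcal K$. So
$$\mathbb P(\operatorname{Frag}(R_n)=F)=\frac{k'_{n-f}}{k_n\operatorname{aut}F}=\pi_n\frac{r^f}{\operatorname{aut}F}+o(1).\tag{8}$$

If $F\notin\mathcal L$ occurs as a fragment in $\mathcal K$, it has a component $H\notin\mathcal A$. In each member of $\mathcal K_n$ with fragment $F$, join the root of one such component to any of the $n-f$ vertices of the largest component. The original graph is recovered by cutting off a pendant copy of $H$ from the new largest component. By (P) and Step 1, there are fewer than $t_H$ such copies. So
$$\mathbb P(\operatorname{Frag}(R_n)=F)\le t_H/(n-f)=o(1).\tag{9}$$

Let $S_M$ be the sum of $r^{v(F)}/\operatorname{aut}F$ over unlabelled $F\in\mathcal L$ of order at most $M$. These are the partial sums of $L(r)$. For fixed $M$, Markov's inequality and (7)–(9) give
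$$1-2/M\le\mathbb P(\operatorname{frag}(R_n)\le M)=\pi_nS_M+o(1)\le1 .$$
Taking $M=3$ shows that $\liminf\pi_n>0$. The upper bound then shows that the $S_M$ are bounded, so $L(r)<\infty$. Letting $M\to\infty$ gives $\pi_n\to1/L(r)$.

By (8), $\operatorname{Frag}(R_n)$ converges in distribution to $BP(\mathcal L,r)$. This proves (i) and the assertion about $R_n'$.

### Step 3: the fragment of the core

Let $R_n\in_u\mathcal G$. The number of graphs on $[n]$ with a given core depends only on the order of that core. By trimmability, conditional on $\operatorname{core}(R_n)=s$, the core relabelled in increasing order is therefore uniform on $\mathcal G_s^{\delta\ge2}$. By (1), $\operatorname{core}(R_n)\to\infty$ in probability. So Step 2 shows that $\operatorname{Frag}(\operatorname{Core}(R_n))$ converges in distribution to $BP(\mathcal A^{\delta\ge2},\sigma)$.

Finally, (1) and (7) give $\operatorname{core}(R_n)>2\operatorname{frag}(R_n)$ with probability tending to 1. In that event, the core of the largest component of $R_n$ is connected and contains more than half of all core vertices. It is therefore the largest component of the core, and
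$$\operatorname{Frag}(\operatorname{Core}(R_n))=\operatorname{Core}(\operatorname{Frag}(R_n)).$$
This proves (ii), and Theorem 2. ∎
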